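\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{float}
\usepackage{hyperref}
\newtheorem{fact}{Fact}[section]
\newtheorem{defn}[fact]{Definition}
\newtheorem{thm}[fact]{Theorem}
\newtheorem{lem}[fact]{Lemma}
\newdefinition{rmk}[fact]{Remark}
\newdefinition{concl}[fact]{Conclusion}
\newproof{pf}{Proof}

\newcommand{\T}{\mathrm{T}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Nat}{\mathrm{N}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\Cl}{\mathrm{C}}
\newcommand{\KF}{\mathsf{KF}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\VF}{\mathsf{VF}}
\newcommand{\KPi}{\mathsf{KPi}}
\newcommand{\TON}{\mathsf{TON}}
\newcommand{\Tz}{\mathsf{T}_0}
\newcommand{\Thy}{\mathsf{Th}}
\newcommand{\lu}{\mathsf{l}}
\newcommand{\dn}{\dot{\neg}}
\newcommand{\dand}{\mathbin{\dot{\land}}}
\newcommand{\dto}{\mathbin{\dot{\to}}}
\newcommand{\deq}{\mathbin{\dot{=}}}
\newcommand{\dall}{\dot{\forall}}
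\newcommand{\dN}{\dot{\mathsf{N}}}
\newcommand{\dT}{\dot{\mathsf{T}}}
\newcommand{\dU}{\dot{\mathsf{U}}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\Prog}{\mathsf{Prog}}

\journal{ }

\begin{document}

\begin{frontmatter}

\title{A uniform proof that five theories of Frege structure are equivalent to $\mathsf{T}_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayashi \cite{hayashi} introduced five theories of Frege structure with universes, based on the Strong Kleene, Aczel--Feferman and supervaluation schemata, and showed that each has the proof-theoretic strength of Feferman's system $\mathsf{T}_0$.
In this paper, we give a shorter proof that treats the five theories together.
For the lower bound, one elementary definition of the accessible part works in all of them.
For the upper bound, we iterate least fixed points of a positive operator in $\mathsf{KPi}$.
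In particular, the supervaluational theory needs neither a sequent calculus nor cut elimination: a soundness argument and bar induction suffice.
\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{Frege structure} in the sense of Aczel \cite{aczel} is a combinatory algebra with a self-applicable notion of truth.
Its propositional functions, or \emph{classes}, play the part that names of types play in Feferman's explicit mathematics \cite{feferman}.
Kahle \cite{kahle03} studied \emph{universes}, which are classes that behave like truth predicates, and he asked how strong supervaluational truth becomes when universes are added \cite{kahle01}.
Hayashi \cite{hayashi} answered this question as part of a more general theorem: the five theories in Table~\ref{tab:theories} are all proof-theoretically equivalent to Feferman's system $\Tz$.

\begin{table}[H]
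\centering
\caption{The five theories}\label{tab:theories}
\begin{tabular}{|l|c|c|c|}
\hline
Schema & Proposition induction & Least universes & No further principle \\ \hline
Strong Kleene & $\mathsf{KFUPI}$ & $\mathsf{KFLU}$ & \\ \hline
Aczel--Feferman & $\mathsf{PTUPI}$ & $\mathsf{PTLU}$ & \\ \hline
Supervaluation & & & $\mathsf{VFU}$ \\ \hline
\end{tabular}
\end{table}

Hayashi's proof, the only one known to us, falls into two separate analyses.
For the first four theories, the accessible part of a relation is defined by a recursive term, and the upper bound comes from a theory of non-monotone inductive definitions.
For $\mathsf{VFU}$, the accessible part is defined as an intersection, and the upper bound extends Cantini's interpretation of truth as provability \cite{cantini90,cantini96}.
This last step is the hardest.
It uses an infinitary sequent calculus with three ordinal indices, proves cut admissibility by a sevenfold induction, and formalises the result in $\KPi$ with the help of partial truth predicates.

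The purpose of this paper is to prove the whole theorem by one shorter argument, which rests on two observations.
First, the definition by intersection works in all five theories.
It makes the closure axiom of inductive generation immediate, so that the theories differ only in how one witness is produced (Lemma~\ref{lem:witness}).
Second, a supervaluational universe can be obtained by closing a set under a few rules, \emph{including} modus ponens.
Its consistency and the inverse truth rules then follow from soundness for set-sized interpretations of the truth predicate.
The remaining obstacle is the schema $\T(\code{A})\to A$, because the final truth predicate is not a set in $\KPi$.
But if a definable predicate is a counterexample to an arithmetical statement, then so is some set (Lemma~\ref{lem:sets}).
Thus, no subformula property is needed, and the same iteration gives a model for each of the three schemata.

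The ingredients have the following sources.
The iteration is Kahle's \cite{kahle03}, and it also underlies \cite{hayashi}.
The two witnesses in Lemma~\ref{lem:witness} are streamlined versions of those in \cite{hayashi}, which go back to J\"ager, Kahle and Studer \cite{jks} and to Cantini \cite{cantini90}, respectively.
The consistency proof by duality is Cantini's \cite{cantini89}.
Proving supervaluational soundness stage by stage is familiar from Kripke \cite{kripke} and from Friedman and Sheard \cite{fs}; our admissibility condition is that of the scheme called VB in \cite{dh}.
Lemma~\ref{lem:sets} is a classical form of bar induction (cf.\ \cite{friedman} and \cite[Section~VIII.5]{simpson}).
Friedman and Sheard used $\T(\code{A})\to A$ to obtain bar induction, whereas we argue in the opposite direction.
Our contribution is the uniform treatment, and the use of this lemma in place of cut elimination.
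No lemma of \cite{hayashi} is assumed.
As in that paper, we take for granted the reduction of $\KPi$ to $\Tz$.

The paper is organised as follows.
Section~\ref{sec:prelim} recalls $\TON$, $\Tz$ and $\KPi$.
Section~\ref{sec:FS} defines the five theories; Remark~\ref{rmk:reading} records a few slips in the printed definitions of \cite{hayashi} that have to be corrected for the theorem to hold.
In Section~\ref{sec:lower}, we interpret $\Tz$ in each theory, and in Section~\ref{sec:upper}, we interpret each theory in $\KPi$.

\section{Technical preliminaries}\label{sec:prelim}

In this section, we fix the base theory and the two systems used for comparison.
Our logic is classical, with primitive symbols $\neg,\land,\to,\forall$.

\subsection{Total applicative theory}

The language $\mathcal{L}$ has a binary application operation, a predicate $\Nat$, and the constants $\mathsf{k}$, $\mathsf{s}$, $\mathsf{p}$, $\mathsf{p}_0$, $\mathsf{p}_1$, $0$, $\mathsf{s_N}$, $\mathsf{p_N}$, $\mathsf{d_N}$.
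We write $(a,b)$ for $\mathsf{p}ab$, $(a)_i$ for $\mathsf{p}_ia$, and $1$ for $\mathsf{s_N}0$.
The theory $\TON$ has the equations $\mathsf{k}ab=a$, $\mathsf{s}abc=ac(bc)$ and $(a_0,a_1)_i=a_i$, the usual axioms for zero, successor and predecessor on $\Nat$, and induction on $\Nat$.
It also says, for $x,y$ in $\Nat$, that $\mathsf{d_N}abxy$ is $a$ if $x=y$ and is $b$ otherwise.
In every extension of $\TON$, induction applies to all formulas of the extended language.
We freely use $\lambda$-abstraction and the recursion theorem.

Suppose that finitely many new constants are added to $\mathcal{L}$.
The schema $(\mathsf{UG})$ says, for new constants $c$ and $d$, that $ca_1\dots a_m=db_1\dots b_n$ holds only if $c$ and $d$ are the same constant, $m=n$, and $a_i=b_i$ for all $i$.
We say that $ca_1\dots a_m$ \emph{begins with} $c$.

\begin{fact}[cf.\ {\cite[Section~4]{cantini96}}]\label{fact:term}
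There is an arithmetically definable model $M$ of $\TON+(\mathsf{UG})$, verifiably in Peano arithmetic, in which $\Nat$ consists of the pairwise distinct values of the numerals.
\end{fact}

This is the closed term model.
It satisfies $(\mathsf{UG})$ by the Church--Rosser theorem, since the new constants have no reduction rules.
Choosing least representatives, we take $M\subseteq\omega$.

\subsection{Explicit mathematics and admissible sets}

\begin{defn}
The theory $\Tz$ extends $\TON$ by predicates $\mathrm{R}(a)$ (`$a$ is a name') and $x\in a$, and by constants for the following generators.
\begin{description}
\item[Elementary generators.] If $a,b$ are names, then $\mathsf{nat}$, $\mathsf{id}$, $\mathsf{co}(a)$, $\mathsf{int}(a,b)$, $\mathsf{dom}(a)$ and $\mathsf{inv}(a,f)$ are names. Their elements are the $x$ satisfying, respectively,
\[
\Nat(x),\quad \exists y\,(x=(y,y)),\quad x\notin a,\quad x\in a\land x\in b,\quad \exists y\,((x,y)\in a),\quad fx\in a.
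\]
\item[Join.] If $a$ is a name and $fv$ is a name for all $v\in a$, then $\mathsf{j}(a,f)$ is a name whose elements are the pairs $(v,w)$ with $v\in a$ and $w\in fv$.
\item[Inductive generation.] Call a formula $A$ \emph{$(a,b)$-closed} if
$\forall x\in a\,[\forall y\in a\,((y,x)\in b\to A(y))\to A(x)]$.
If $a,b$ are names, then $\mathsf{i}(a,b)$ is a name, membership in it is $(a,b)$-closed, and its elements satisfy every $(a,b)$-closed formula.
\end{description}
\end{defn}

The theory $\KPi$ is Kripke--Platek set theory with infinity, foundation for all formulas, and the axiom that every set belongs to an admissible set.
We use $\Sigma$-reflection and $\Sigma$-recursion, both in the universe of sets and inside admissible sets \cite{barwise}.

\begin{fact}[\cite{jager83,jp}; see also \cite{jager01}]\label{fact:KPi}
$\KPi$ and $\Tz$ are proof-theoretically equivalent.
\end{fact}

\section{Frege structure with universes}\label{sec:FS}

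In this section, we present the theories of \cite{hayashi} in a common format.
Their language extends $\mathcal{L}$ by unary predicates $\T$ and $\Un$ and by the constants $\dot{=},\dN,\dn,\dot{\land},\dot{\to},\dall,\lu$; for supervaluation, we also have $\dT$ and $\dU$.
Binary connectives are applied to pairs, so that $a\dand b$ is $\dot{\land}(a,b)$, and $\dn\dn a$ stands for $\dn(\dn a)$.

A \emph{predicate} $S$ is a formula with a distinguished variable.
It is \emph{consistent} if there is no $a$ with $S(a)\land S(\dn a)$.
We put
\[
\Pp_S(a):\equiv S(a)\lor S(\dn a),\qquad \Cl_S(f):\equiv\forall x\,\Pp_S(fx),\qquad \T_u(a):\equiv\T(ua).
\]
The subscript $S$ is omitted when $S$ is $\T$.
We call $a$ \emph{true} if $\T(a)$, $f$ a \emph{class} if $\Cl(f)$, and $u$ a \emph{universe} if $\Un(u)$.

\subsection{Systems $\KF$, $\PT$ and $\VF$}

Throughout, $\sigma$ is one of the three schemata $\KF$, $\PT$, $\VF$.
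The \emph{code} $\code{A}$ of a formula is a term with the same free variables:
\begin{gather*}
\code{s=t}:=s\deq t,\qquad \code{\Nat(s)}:=\dN s,\qquad \code{\neg A}:=\dn\code{A},\\
\code{A\land B}:=\code{A}\dand\code{B},\qquad \code{A\to B}:=\code{A}\dto\code{B},\qquad \code{\forall x\,A}:=\dall(\lambda x.\code{A}).
\end{gather*}
For $\sigma=\VF$, we let $\code{\T(s)}:=\dT s$ and $\code{\Un(s)}:=\dU s$.
For the other two schemata, codes are only a convenient notation; there we let $\code{\T(s)}:=s$ and do not code $\Un$.
We abbreviate $S(\code{A})$ by $S[A]$.

\begin{table}[H]
\centering
\caption{Truth conditions}\label{tab:truth}
\begin{tabular}{|c|c|c|}
\hline
Form of $w$ & $\KF$ & $\PT$ \\ \hline
$a\deq b$;\ \ $\dn(a\deq b)$ & \multicolumn{2}{c|}{$a=b$;\ \ $a\neq b$} \\ \hline
$\dN a$;\ \ $\dn(\dN a)$ & \multicolumn{2}{c|}{$\Nat(a)$;\ \ $\neg\Nat(a)$} \\ \hline
$\dn\dn a$ & \multicolumn{2}{c|}{$S(a)$} \\ \hline
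$a\dand b$ & \multicolumn{2}{c|}{$S(a)\land S(b)$} \\ \hline
$\dn(a\dand b)$ & $S(\dn a)\lor S(\dn b)$ & $[S(\dn a)\land\Pp_S(b)]\lor[\Pp_S(a)\land S(\dn b)]$ \\ \hline
$a\dto b$ & $S(\dn a)\lor S(b)$ & $S(\dn a)\lor[S(a)\land S(b)]$ \\ \hline
$\dn(a\dto b)$ & \multicolumn{2}{c|}{$S(a)\land S(\dn b)$} \\ \hline
$\dall g$ & \multicolumn{2}{c|}{$\forall y\,S(gy)$} \\ \hline
$\dn(\dall g)$ & $\exists y\,S(\dn(gy))$ & $\Cl_S(g)\land\exists y\,S(\dn(gy))$ \\ \hline
\end{tabular}
\end{table}

\begin{defn}
For $\sigma\in\{\KF,\PT\}$, the axioms $\sigma(S)$ say that $S$ is consistent and that, for each form of $w$ in Table~\ref{tab:truth}, $S(w)$ is equivalent to the condition in column $\sigma$.
The axioms $\VF(S)$ say that $S$ is consistent and satisfies the following, for all formulas $A,B$:
\begin{description}
\item[$(\mathsf{Out})$] $S[A]\to A$;
\item[$(\mathsf{Elem})$] $A\to S[A]$, if $A$ is an $\mathcal{L}$-literal;
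\item[$(\mathsf{Log})$] $S[A]$, if $A$ is a logical theorem;
\item[$(\mathsf{Imp})$] $S[A\to B]\land S[A]\to S[B]$;
\item[$(\mathsf{Univ})$] $\forall x\,S[A]\to S[\forall x\,A]$;
\item[$(\mathsf{Self})$] $S(a)\leftrightarrow S(\dT a)$ and $S(\dn a)\leftrightarrow S(\dn(\dT a))$.
\end{description}
\end{defn}

\subsection{Universes and induction principles}

\begin{defn}
The theory $\sigma\mathsf{U}$ consists of $\TON$, the axiom $\exists u\,\Un(u)$, the axioms $\sigma(\T_u)$ under the hypothesis $\Un(u)$, and the following:
\begin{description}
\item[$(\mathsf{Class})$] $\Un(u)\to\Cl(u)$;
\item[$(\mathsf{True})$] $\Un(u)\land\T_u(a)\to\T(a)$;
\item[$(\mathsf{Lim})$] if $f$ is a class, then $\lu f$ is a universe, and every true term of the form $fx$ or $\dn(fx)$ satisfies $\T_{\lu f}$.
\end{description}
\end{defn}

This defines $\mathsf{VFU}$.
The other four theories have induction principles.
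For $\sigma\in\{\KF,\PT\}$, a predicate $B$ is \emph{$\sigma$-closed over $S$} if $B(w)$ holds whenever $w$ has a form in Table~\ref{tab:prop} and the condition in column $\sigma$ is met.

\begin{table}[H]
\centering
\caption{Generation of propositions}\label{tab:prop}
\begin{tabular}{|c|c|c|}
\hline
Form of $w$ & $\KF$ & $\PT$ \\ \hline
$a\deq b$;\ \ $\dN a$ & \multicolumn{2}{c|}{no condition} \\ \hline
$\dn a$ & \multicolumn{2}{c|}{$B(a)$} \\ \hline
$a\dand b$ & $[B(a)\land B(b)]\lor[B(a)\land S(\dn a)]\lor[B(b)\land S(\dn b)]$ & $B(a)\land B(b)$ \\ \hline
$a\dto b$ & $[B(a)\land B(b)]\lor[B(a)\land S(\dn a)]\lor[B(b)\land S(b)]$ & $B(a)\land[S(a)\to B(b)]$ \\ \hline
$\dall g$ & $\forall y\,B(gy)\lor\exists y\,[B(gy)\land S(\dn(gy))]$ & $\forall y\,B(gy)$ \\ \hline
\end{tabular}
\end{table}

\begin{defn}
In the following schemata, $B$ is any predicate.
In the last two, $f$ is any class and $S$ is $\T_{\lu f}$.
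\begin{description}
\item[$(\mathsf{PI}_\sigma)$] Suppose that $B$ is $\sigma$-closed over $\T$ and that $\forall z\,B(gz)\to B(\lu ga)$ for all $g,a$. Then $\forall w\,(\Pp(w)\to B(w))$.
\item[$(\mathsf{LU}_{\KF})$] Suppose that $B$ is $\KF$-closed over $S$ and holds of all terms $fy$ and of all terms $\lu ga$ with $\Pp_S(\lu ga)$. Then $\forall w\,(\Pp_S(w)\to B(w))$.
\item[$(\mathsf{LU}_{\PT})$] Suppose that $B(w)$ follows from each $\PT$-condition of Table~\ref{tab:truth} with $B$ in place of $S$, except that the condition for $a\dto b$ is changed to $\Pp_S(a)\land[S(a)\to B(b)]$. Suppose also that $B$ holds of all true terms $fy$, $\dn(fy)$ and of all terms $\lu ga$, $\dn(\lu ga)$ that satisfy $S$. Then $\forall w\,(S(w)\to B(w))$.
\end{description}
For $\sigma\in\{\KF,\PT\}$, we let
$\sigma\mathsf{UPI}:=\sigma\mathsf{U}+(\mathsf{UG})+(\mathsf{PI}_\sigma)$ and $\sigma\mathsf{LU}:=\sigma\mathsf{U}+(\mathsf{UG})+(\mathsf{LU}_\sigma)$.
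\end{defn}

\begin{rmk}\label{rmk:reading}
We depart from the letter of the arXiv text of \cite{hayashi} in four places, in order to obtain the theories that its proofs concern.
\begin{enumerate}
\item The axiom $\exists u\,\Un(u)$ is not listed there. Without it, all five theories hold in $M$ with $\T$ and $\Un$ empty. Hayashi uses the inclusion of $\sigma(\T)$ in $\sigma\mathsf{U}$ (e.g.\ Fact~3.4 and Lemma~7.4 there), which gives our axiom by applying $(\mathsf{Lim})$ to $\mathsf{k}(0\deq0)$. Lemma~\ref{lem:global} proves the converse, so the two readings agree.
\item The first row of Table~\ref{tab:prop} is printed with the conditions $a=b$ and $\Nat(a)$. The predicate $w\neq(0\deq1)$ would then refute the resulting schemata. We omit the conditions, in accordance with Lemma~4.1(1) there.
\item In the printed axioms of $\mathsf{PTU}$, the relativisation of $\T$ to $u$ is missing. We restore it, as in $\mathsf{KFU}$.
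\item No code for $\Un(s)$ is specified, so we supply $\dU$. Our lower bound never uses it, and hence the theorem holds whether or not the schemata of $\mathsf{VFU}$ admit formulas containing $\Un$.
\end{enumerate}
\end{rmk}

\section{Lower bound}\label{sec:lower}

In this section, $\Thy$ is any of the five theories and $\sigma$ is its schema.
We argue in $\Thy$ and translate $\mathrm{R}(a)$ as $\Cl(a)$ and $x\in a$ as $\T(ax)$, keeping the notation $x\in a$ for the latter.
The vocabulary of $\mathcal{L}$ is left unchanged.

\subsection{Elementary comprehension and join}

We first collect the rules that the three schemata share.

\begin{lem}\label{lem:rules}
The axioms $\sigma(S)$ imply the following, for $\Un$-free formulas $A,B$:
\begin{enumerate}
\item $A\to S[A]$ for $\mathcal{L}$-literals $A$; moreover, $S(a)\leftrightarrow S[\T(a)]$ and $S(\dn a)\leftrightarrow S[\neg\T(a)]$;
\item $S[A]\to S[\neg\neg A]$;
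\item $S[\neg A]\lor(S[A]\land S[B])\to S[A\to B]$, and $S[A]\land S[\neg B]\to S[\neg(A\to B)]$;
\item $\forall x\,S[A]\to S[\forall x\,A]$, and $\forall x\,(S[A]\lor S[\neg A])\land\exists x\,S[\neg A]\to S[\neg\forall x\,A]$;
\item $S[A\to B]\land S[A]\to S[B]$.
\end{enumerate}
\end{lem}

\begin{pf}
For $\KF$ and $\PT$, these are read off Table~\ref{tab:truth}, using consistency for item~5.
For $\VF$, item~1 is $(\mathsf{Elem})$ and $(\mathsf{Self})$, and the first half of item~4 is $(\mathsf{Univ})$.
The rest is closure under logical consequence, which follows from $(\mathsf{Log})$ and $(\mathsf{Imp})$. \qed
\end{pf}

The next lemma is due to Kahle \cite{kahle03} for $\KF$; the term $g$ in its proof is adapted from \cite[Lemma~7.8]{hayashi}.

\begin{lem}\label{lem:global}
$\sigma\mathsf{U}$ proves $\sigma(\T)$.
\end{lem}

\begin{pf}
We show first that any two true terms $a,b$ satisfy $\T_u$ for a common universe $u$.
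By $(\mathsf{Lim})$, $a$ satisfies $\T_{\lu(\mathsf{k}a)}$ and $b$ satisfies $\T_{\lu(\mathsf{k}b)}$.
Let $gx:=\code{\Nat(x)\to\T(\mathsf{d_N}abx0)}$.
By items~1 and~3 of Lemma~\ref{lem:rules}, $gx$ satisfies $\T_{\lu(\mathsf{k}a)}$ if $x=0$ or $\neg\Nat(x)$, and it satisfies $\T_{\lu(\mathsf{k}b)}$ otherwise.
Thus, every $gx$ is true, so $g$ is a class and every $gx$ satisfies $\T_{\lu g}$.
For $x=0$ and $x=1$, items~1 and~5 give $\T_{\lu g}(a)$ and $\T_{\lu g}(b)$.

Now split the axioms $\sigma(S)$ into implications, and split disjunctive antecedents into cases.
Each consequent is positive in $S$.
Each antecedent asks that $S$ hold of at most two terms, or else of values and negated values of a single function, which is a class when $S$ is $\T$.
Hence, if an antecedent holds for $\T$, it holds for $\T_u$ for some universe $u$, by the first paragraph, $(\mathsf{Lim})$, or $\exists u\,\Un(u)$.
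The consequent then holds for $\T_u$, and so for $\T$ by $(\mathsf{True})$. \qed
\end{pf}

Call $A$ \emph{decided} if $A\to\T[A]$ and $\neg A\to\T[\neg A]$.
By the two lemmata:
\begin{itemize}
\item $\mathcal{L}$-atoms are decided, and so is $s\in c$ when $c$ is a class;
\item $\neg A$ is decided if $A$ is, and $\forall x\,A$ is decided if $A$ is decided for every $x$;
\item $A\to B$ is decided if $A$ is decided and, in case $A$ holds, $B$ is decided.
\end{itemize}
We put $\{x:A\}:=\lambda x.\code{A}$, where $A$ is first rewritten in terms of $\neg,\to,\forall$, with $A_0\land A_1$ becoming $\neg(A_0\to\neg A_1)$.
If $A$ is decided for every $x$, then $\{x:A\}$ is a class, and by consistency its elements are exactly the $x$ with $A$.

This applies to every formula that is \emph{elementary} in given classes, that is, built from $\mathcal{L}$-atoms and atoms $s\in c$ for these classes $c$.
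Abstracting the parameters, we obtain terms that interpret the elementary generators.
Join is interpreted by
\[
\mathsf{j}(a,f):=\{x:\exists v\,\exists w\,(v\in a\land(w\in fv\land x=(v,w)))\},
\]
because $w\in fv$ has to be decided only when $v\in a$.

\subsection{Inductive generation}

Let $r$ be a class all of whose values begin with $\dn$.
We put
\[
y\prec x:\equiv(y,x)\in r,\qquad
\Prog(F):\equiv\forall x\,(\forall y\,(y\prec x\to F(y))\to F(x)),\qquad
D_f(x):\equiv fx\in\lu r,
\]
and call $F$ \emph{progressive} if $\Prog(F)$.
The following lemma is the only step that depends on $\Thy$.

\begin{lem}\label{lem:witness}
For each $\Un$-free formula $A$, the theory $\Thy$ proves: if $A$ is progressive, then there is an $f$ such that $D_f$ is progressive and $\forall x\,(D_f(x)\to A(x))$.
\end{lem}

\begin{pf}
Let $S$ be $\T_{\lu r}$, so that $D_f(x)$ is $S(fx)$.
By $(\mathsf{Lim})$, we have $S[y\prec x]$ if $y\prec x$, and $S[\neg\,y\prec x]$ otherwise.
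Thus, Lemma~\ref{lem:rules} gives, for every $\Un$-free $F$,
\begin{equation}\label{eq:step}
\forall y\,(y\prec x\to S[F(y)])\ \to\ S[\forall y\,(y\prec x\to F(y))].
\end{equation}

\emph{The theory $\mathsf{VFU}$.}
Let $F(x):\equiv\Prog(A)\to A(x)$ and $f:=\lambda x.\code{F(x)}$.
The formula $\forall y\,(y\prec x\to F(y))\to F(x)$ is a logical theorem, so $D_f$ is progressive by \eqref{eq:step}, $(\mathsf{Log})$ and $(\mathsf{Imp})$.
By $(\mathsf{Out})$, $D_f(x)$ implies $F(x)$, and hence $A(x)$.

\emph{The other four theories.}
By recursion, take $f$ with $fx=\code{\forall y\,(y\prec x\to\T(fy))}$ for all $x$.
In other words, $fx=\dall g_x$, where $g_xy=r(y,x)\dto fy$.
By \eqref{eq:step}, $D_f$ is progressive.
Let $B(w)$ say that, if $S(w)$, then
\begin{enumerate}
\item[(i)] $A(x)$ holds whenever $w=fx$, and
\item[(ii)] $A(y)$ holds whenever $w=p\dto fy$ and $S(p)$.
\end{enumerate}
We check that $B$ satisfies the hypotheses of the induction schema of $\Thy$, where the least universe schemata are applied to the class $r$.
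By $(\mathsf{UG})$, $B(w)$ is trivial unless $w$ begins with $\dall$ or $\dot{\to}$.
Since the values of $r$ begin with $\dn$, only the clauses for $\dall$ and $\dot{\to}$ need attention.
Suppose that the condition of such a clause holds for $w$, and that $S(w)$.
Note that, by $(\mathsf{True})$ and the consistency of $\T$, the negation of a term satisfying $S$ satisfies neither $\T$ nor $S$.
\begin{enumerate}
\item[(i)] Let $w=fx=\dall g_x$. Every $g_xy$ satisfies $S$, so in each of the four schemata the condition yields $B(g_xy)$ for all $y$. If $y\prec x$, then $S(r(y,x))$, and part~(ii) of $B(g_xy)$ gives $A(y)$. As $A$ is progressive, $A(x)$ follows.
\item[(ii)] Let $w=p\dto fy$ with $S(p)$. Then $p$ is true, so in each of the four schemata the condition yields $B(fy)$. We also have $S(fy)$ by modus ponens, and part~(i) of $B(fy)$ gives $A(y)$.
\end{enumerate}
Each schema therefore gives $B(w)$ for all $w$ with $S(w)$.
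Taking $w=fx$, we get $D_f(x)\to A(x)$. \qed
\end{pf}

\begin{thm}\label{thm:lower}
$\Tz$ is interpretable in $\Thy$ by a translation that fixes all $\mathcal{L}$-formulas.
\end{thm}

\begin{pf}
Only inductive generation remains.
Given classes $a,b$, let $r:=\{z:(z)_0\in a\land z\in b\}$.
This is a class, and its values begin with $\dn$ by our convention on conjunction.
Moreover, $y\prec x$ is equivalent to $y\in a\land(y,x)\in b$.
We define
\[
W(x):\equiv\forall f\,(\Prog(D_f)\to D_f(x)),\qquad \mathsf{i}(a,b):=\{x:x\in a\land W(x)\}.
\]
The formula $W$ is elementary in the classes $r$ and $\lu r$, so $\mathsf{i}(a,b)$ is a class.
As an intersection of progressive predicates, $W$ is progressive; hence, membership in $\mathsf{i}(a,b)$ is $(a,b)$-closed.
Finally, let $A$ be a translated formula that is $(a,b)$-closed.
Then $x\in a\to A(x)$ is progressive, so it follows from $W(x)$ by Lemma~\ref{lem:witness}.
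Thus, $A$ holds of every element of $\mathsf{i}(a,b)$. \qed
\end{pf}

\section{Upper bound}\label{sec:upper}

In this section, we argue in $\KPi$ and expand the model $M$ of Fact~\ref{fact:term} to a model of $\Thy$.
Each universe will denote a set, whereas $\T$ will be a definable predicate that need not be a set.

\subsection{Inductive definitions in $\KPi$}

We begin with two standard lemmata, including their proofs for completeness.
An \emph{operator} is a map $\Gamma$ on subsets of $\omega$ such that $w\in\Gamma(X)$ is given by an arithmetical formula, positive in $X$, with subsets of $\omega$ as parameters.
For $E\subseteq\omega$, its \emph{stages} are defined by $I^\xi:=E\cup\Gamma(I^{<\xi})$, where $I^{<\xi}:=\bigcup_{\eta<\xi}I^\eta$.

\begin{lem}\label{lem:lfp}
The union $X$ of the stages is a set, denoted by $\Gamma^\infty(E)$, and $X=E\cup\Gamma(X)$.
The map $E\mapsto\Gamma^\infty(E)$ is monotone and $\Sigma$-definable.
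For every predicate $B$, if $E\cup\Gamma(X\cap B)\subseteq B$, then $X\subseteq B$.
\end{lem}

\begin{pf}
Take an admissible set $d$ containing $\omega$, $E$ and the parameters, and let $\rho$ be its ordinal height.
The stages below $\rho$ are defined by $\Sigma$-recursion in $d$.
By positivity, $w\in\Gamma(I^{<\rho})$ is a $\Sigma$-statement over $d$, so $\Sigma$-reflection in $d$ gives $w\in\Gamma(I^{<\xi})$ for some $\xi<\rho$.
Thus, $I^\rho=I^{<\rho}$.
It follows that $X$ is the value of any stage with $I^\xi=I^{<\xi}$, which is a $\Sigma$-definition.
Monotonicity and the last claim follow by induction on the stages. \qed
\end{pf}

\begin{lem}\label{lem:sets}
Let $\psi(Y)$ be an arithmetical formula with subsets of $\omega$ as parameters, and let $F$ be any predicate.
If $\psi(F)$, then $\psi(Y)$ for some set $Y\subseteq\omega$.
\end{lem}

\begin{pf}
Put $\psi$ in prenex form and Skolemise it.
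Code the characteristic function of $Y$ and the Skolem functions by one function $h$ on $\omega$.
The instances of the Skolemised formula are then conditions on $h$, each of which consults finitely many values.
Let $Q$ be the set of finite sequences that violate none of these conditions.
It is a tree, and each infinite branch yields a set $Y$ with $\psi(Y)$.

Assume $\psi(F)$.
Taking $F$ and least witnesses, we obtain a definable function $h$ that meets all the conditions.
By induction on $n$, each restriction $h{\restriction}n$ exists as a finite sequence, and it lies in $Q$.
Let $\Gamma(X)$ consist of the nodes of $Q$ all of whose immediate successors in $Q$ lie in $X$.
Lemma~\ref{lem:lfp}, applied to the predicate `not of the form $h{\restriction}n$', shows that no $h{\restriction}n$ lies in $\Gamma^\infty(\emptyset)$.
Thus, the set $Q\setminus\Gamma^\infty(\emptyset)$ contains the root and contains an immediate successor of each of its nodes.
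Choosing the least such successor at each step, we obtain an infinite branch that is a set. \qed
\end{pf}

\subsection{Construction of one universe}

An \emph{$\lu$-literal} is an element of $M$ of the form $\lu fa$ or $\dn(\lu fa)$.
A \emph{free literal} is an $\lu$-literal or an element of the form $\dT a$, $\dn(\dT a)$, $\dU a$ or $\dn(\dU a)$.
By $(\mathsf{UG})$, these forms and those in Table~\ref{tab:truth} are pairwise disjoint and determine their components.

For $\sigma\in\{\KF,\PT\}$, let $\Gamma_\sigma(X)$ be the set of $w\in M$ that have a form in Table~\ref{tab:truth} and meet the condition in column $\sigma$, with $X$ in place of $S$.

\begin{lem}\label{lem:kripke}
Let $\sigma\in\{\KF,\PT\}$, let $E$ be a consistent set of free literals, and let $X:=\Gamma_\sigma^\infty(E)$.
Then $\sigma(X)$ holds, and the free literals in $X$ are exactly those in $E$.
\end{lem}

\begin{pf}
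Everything except consistency follows from $X=E\cup\Gamma_\sigma(X)$ and the disjointness of the forms.
Each $\PT$-condition implies the corresponding $\KF$-condition, so $\Gamma_{\PT}^\infty(E)\subseteq\Gamma_{\KF}^\infty(E)$, and we may assume $\sigma=\KF$.

Let $X^d:=\{w\in M:\dn w\notin X\}$.
By the clause for double negation, $\dn w\in X^d$ is equivalent to $w\notin X$.
Since $E$ is consistent, $E\subseteq X^d$.
By De Morgan's laws, $X^d$ satisfies the $\KF$-equivalences of Table~\ref{tab:truth} because $X$ does.
For example, $a\dto b\in X^d$ means that we do not have both $a\in X$ and $\dn b\in X$, which is to say that $\dn a\in X^d$ or $b\in X^d$.
Hence, $\Gamma_{\KF}(X^d)\subseteq X^d$ and so $X\subseteq X^d$, which is consistency. \qed
\end{pf}

For supervaluation, let $\Gamma_{\VF}(X)$ consist of the following elements of $M$:
\begin{enumerate}
\item the values of $\code{A}$ under any assignment, where $A$ is a logical theorem or an $\mathcal{L}$-literal that holds under this assignment;
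\item $b$, if $a\in X$ and $a\dto b\in X$ for some $a$;
\item $\dall g$, if $gy\in X$ for all $y\in M$;
\item $\dT a$, if $a\in X$; and $\dn(\dT a)$, if $\dn a\in X$.
\end{enumerate}
Here and in the next lemma, codes are those for $\VF$.
We write $(M,F,G)$ for the expansion of $M$ that interprets $\T$ by $F$ and $\Un$ by $G$.

\begin{lem}\label{lem:super}
Let $E$ be a consistent set of $\lu$-literals, and let $X:=\Gamma_{\VF}^\infty(E)$.
\begin{enumerate}
\item $X$ satisfies the axioms $\VF(X)$ other than $(\mathsf{Out})$, and the $\lu$-literals in $X$ are exactly those in $E$.
\item Let $F,G$ be predicates on $M$ such that $F$ is consistent and includes $X$. For each formula $A$ and each assignment, if $\code{A}\in X$, then $A$ holds in $(M,F,G)$.
\end{enumerate}
\end{lem}

\begin{pf}
For sets $Y,Z\subseteq M$, let
\[
V(Y,Z):=\Gamma_{\KF}^\infty\bigl(E\cup\{\dT a:a\in Y\}\cup\{\dn(\dT a):a\notin Y\}\cup\{\dU a:a\in Z\}\cup\{\dn(\dU a):a\notin Z\}\bigr).
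\]
By Lemma~\ref{lem:kripke}, this set satisfies the axioms of $\KF$, and its free literals are the displayed ones.
Since $(M,Y,Z)$ is a set, its satisfaction relation exists.
An induction on $A$ shows that $V(Y,Z)$ contains $\code{A}$ if $A$ holds in $(M,Y,Z)$, and contains $\dn\code{A}$ otherwise.
By consistency,
\begin{equation}\label{eq:tarski}
\code{A}\in V(Y,Z)\iff(M,Y,Z)\models A.
\end{equation}
Hence, $V(Y,Z)$ is closed under clause~1 of $\Gamma_{\VF}$.
It is also closed under clauses~2 and~3, by the axioms of $\KF$.

Say that $Y$ \emph{respects} a set $I$ if $a\in I$ implies $a\in Y$, and $\dn a\in I$ implies $a\notin Y$.
Every consistent superset of $I$ respects $I$.
For the stages $I^\xi$ of $X$, we claim that
\begin{equation}\label{eq:sound}
\text{if $Y$ respects $I^{<\xi}$, then $I^\xi\subseteq V(Y,Z)$.}
\end{equation}
Indeed, $Y$ also respects the smaller sets $I^{<\eta}$ for $\eta<\xi$, so $I^{<\xi}\subseteq V(Y,Z)$ by induction on $\xi$.
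Thus, clauses~1--3 lead from $I^{<\xi}$ into $V(Y,Z)$.
Clause~4 does so because $Y$ respects $I^{<\xi}$.

If all stages below $\xi$ are consistent, then so is their union $I^{<\xi}$, which therefore respects itself.
By \eqref{eq:sound}, $I^\xi$ is included in the consistent set $V(I^{<\xi},\emptyset)$.
Hence, $X$ is consistent.
Moreover, \eqref{eq:sound} shows that $X\subseteq V(Y,Z)$ whenever $Y$ respects $X$.

For item~1, the definition of $\Gamma_{\VF}$ gives $(\mathsf{Elem})$, $(\mathsf{Log})$, $(\mathsf{Imp})$, $(\mathsf{Univ})$ and the left-to-right halves of $(\mathsf{Self})$.
The inclusion $X\subseteq V(X,\emptyset)$ gives the claim about $\lu$-literals, and it shows that $\dT a\in X$ implies $a\in X$.
If $\dn a\notin X$, then $X\cup\{a\}$ respects $X$.
Since $\dn(\dT a)\notin V(X\cup\{a\},\emptyset)$, we then have $\dn(\dT a)\notin X$.

For item~2, suppose that $A$ fails in $(M,F,G)$.
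For this fixed $A$, the statement `$Y$ respects $X$, and $A$ fails in $(M,Y,Z)$' is arithmetical in $Y,Z$, with $X$ as a parameter, and it holds of $F,G$.
Coding the two predicates by one, we obtain from Lemma~\ref{lem:sets} two sets $Y,Z$ of which it holds.
Then $X\subseteq V(Y,Z)$, and $\code{A}\notin V(Y,Z)$ by \eqref{eq:tarski}.
Thus, $\code{A}\notin X$. \qed
\end{pf}

\subsection{The model}

Let $\sigma$ be any of the three schemata.
By $\Sigma$-recursion, we define $X_\alpha:=\Gamma_\sigma^\infty(E_\alpha)$.
Here, $f\in M$ is \emph{born at $\beta$} if $\beta$ is least with $\Cl_{X_\beta}(f)$, and $E_\alpha$ consists of the literals
\[
\lu fa\quad(a\in X_\beta)\qquad\text{and}\qquad\dn(\lu fa)\quad(a\notin X_\beta),
\]
for all $\beta<\alpha$ and all $f$ born at $\beta$.
Each $f$ is born at most once, so $E_\alpha$ is consistent by $(\mathsf{UG})$.
Thus, Lemma~\ref{lem:kripke} or Lemma~\ref{lem:super} applies to each $X_\alpha$.
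The sets $E_\alpha$ increase with $\alpha$, and hence so do the sets $X_\alpha$.
We expand $M$ to a structure $\mathcal{M}_\sigma$ by
\[
\T(a):\equiv\exists\alpha\,(a\in X_\alpha),\qquad \Un(u):\equiv\exists f\,(u=\lu f\land\Cl(f)).
\]
As the union of a chain of consistent sets, $\T$ is consistent.

\begin{lem}\label{lem:model}
$\mathcal{M}_\sigma$ satisfies each axiom of $\sigma\mathsf{U}+(\mathsf{UG})$.
Every class $f$ is born at some $\beta$, and then $\T_{\lu f}$ coincides with $X_\beta$.
\end{lem}

\begin{pf}
Induction on $\Nat$ follows from induction on $\omega$; the rest of $\TON+(\mathsf{UG})$ is Fact~\ref{fact:term}.
Let $f$ be a class.
For each $x\in M$, some $X_\alpha$ contains $fx$ or $\dn(fx)$.
By $\Sigma$-reflection, one $\alpha$ serves for all $x$, so $f$ is born at some $\beta$.
The $\lu$-literals in each $X_\alpha$ are those in $E_\alpha$, and therefore
\[
\T(\lu fa)\leftrightarrow a\in X_\beta,\qquad \T(\dn(\lu fa))\leftrightarrow a\notin X_\beta.
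\]
This gives $\T_{\lu f}=X_\beta$, $(\mathsf{Class})$ and $(\mathsf{True})$.
The axioms $\sigma(\T_{\lu f})$ hold by Lemmata~\ref{lem:kripke} and~\ref{lem:super}, where $(\mathsf{Out})$ is item~2 of the latter with $\T,\Un$ for $F,G$.
As to $(\mathsf{Lim})$, one of $fx$ and $\dn(fx)$ lies in $X_\beta$, and the other is not true because $\T$ is consistent.
Finally, $\mathsf{k}(0\deq0)$ is a class, so a universe exists. \qed
\end{pf}

\begin{lem}\label{lem:induction}
For $\sigma\in\{\KF,\PT\}$, $\mathcal{M}_\sigma$ satisfies each instance of $(\mathsf{PI}_\sigma)$ and $(\mathsf{LU}_\sigma)$.
\end{lem}

\begin{pf}
We first prove the following claim.
Let $S$ be a consistent predicate that includes $X_\alpha$, and let $B$ be $\sigma$-closed over $S$.
Suppose that $B(\lu ga)$ holds whenever $\lu ga$ or its negation lies in $E_\alpha$.
Then $\Pp_{X_\alpha}(w)$ implies $B(w)$.

Let $B^*(v)$ say that $B(v)$ holds, and that $B(w)$ holds if $v=\dn w$.
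It suffices to show $X_\alpha\subseteq B^*$, which we do by Lemma~\ref{lem:lfp}.
As $B$ is closed under $\dn$, $B(w)$ implies $B^*(\dn w)$; it also implies $B^*(w)$ unless $w$ is a negation.
Hence, $E_\alpha\subseteq B^*$.
Now let $v\in\Gamma_\sigma(X_\alpha\cap B^*)$.
If $v=\dn\dn a$, then $B(a)$, so $B(\dn a)$ and $B^*(v)$.
Otherwise, $v$ is $w$ or $\dn w$, where $w$ is not a negation, and we need only $B(w)$.
In Table~\ref{tab:truth}, a premise $c\in X_\alpha\cap B^*$ gives $B(c)\land S(c)$, and a premise $\dn c\in X_\alpha\cap B^*$ gives $B(c)\land S(\dn c)\land\neg S(c)$.
With these substitutions, the row for $w$ and the row for $\dn w$ each imply the condition for $w$ in Table~\ref{tab:prop}.
This proves the claim.

For $(\mathsf{PI}_\sigma)$, let $B$ satisfy its hypotheses.
We show by induction on $\alpha$ that $\Pp_{X_\alpha}(w)$ implies $B(w)$.
If $\lu ga$ or its negation lies in $E_\alpha$, then $g$ is born before $\alpha$.
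The induction hypothesis gives $\forall z\,B(gz)$, and so $B(\lu ga)$.
Thus, the claim applies with $\T$ for $S$.

For the least universe schemata, let $f$ be born at $\beta$, so that $S=\T_{\lu f}=X_\beta\supseteq E_\beta$.
Then $(\mathsf{LU}_{\KF})$ follows directly from the claim for $\alpha=\beta$.
The hypotheses of $(\mathsf{LU}_{\PT})$ give $E_\beta\cup\Gamma_{\PT}(X_\beta\cap B)\subseteq B$.
Indeed, only the row for $a\dto b$ was changed, and there both $\dn a\in X_\beta$ and $a,b\in X_\beta\cap B$ imply $\Pp_S(a)\land[S(a)\to B(b)]$.
Hence, $X_\beta\subseteq B$ by Lemma~\ref{lem:lfp}. \qed
\end{pf}

Since $\Nat$ is a copy of $\omega$ in $\mathcal{M}_\sigma$, Lemmata~\ref{lem:model} and~\ref{lem:induction} give the upper bound.

\begin{thm}\label{thm:upper}
Each of the five theories is interpretable in $\KPi$ by a translation that preserves arithmetical statements.
\end{thm}

\section{Conclusion}

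The interpretations in Theorems~\ref{thm:lower} and~\ref{thm:upper} transform proofs primitive recursively and preserve arithmetical statements.
Together with Fact~\ref{fact:KPi}, they yield Hayashi's theorem \cite[Conclusion~8.1]{hayashi}.

\begin{concl}
Each of $\mathsf{KFUPI}$, $\mathsf{PTUPI}$, $\mathsf{KFLU}$, $\mathsf{PTLU}$ and $\mathsf{VFU}$ is proof-theoretically equivalent to $\Tz$.
\end{concl}

We end with two comments.
First, clause~3 of $\Gamma_{\VF}$ applies to every $g$, not only to codes of formulas.
Thus, $\mathsf{VFU}$ keeps its strength when $(\mathsf{Univ})$ is strengthened to the single axiom $\forall x\,S(gx)\to S(\dall g)$, as was conjectured in a footnote of \cite[Section~7.1]{hayashi}.
Second, our argument depends on least fixed points being sets.
It therefore does not, as it stands, replace cut elimination in the analysis of $\VF$ without universes \cite{cantini90}, whose strength is only that of $\mathsf{ID}_1$.
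It would be interesting to know whether it can be adapted to that case.

\end{document}
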